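\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[left=2.3cm,right=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Uniform analyticity of Liouville correlation functions]{Uniform analyticity of Liouville correlation functions\\ in every dimension and up to the critical coupling}
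\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Liouville correlation functions on the $d$-dimensional sphere are real analytic in the insertion points, with bounds of the optimal order that stay uniform when any number of insertions collide. This holds for every $d\ge1$, for every coupling $0<\gamma\le\sqrt{2d}$ including the critical one, and in the whole extended Seiberg range. The result is deduced from one on logarithmically correlated fields with analytic covariance, which needs neither conformal symmetry nor reflection positivity. The main tool is an inequality of Kahane type for complex covariances.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Liouville Conformal Field Theory (LCFT) on the round sphere $\Sp^d=\R^d\cup\{\infty\}$ is the quantum theory of the action
\[
S_L(X)=\int_{\Sp^d}\Big(\frac12XPX+\frac{2Q}{|\Sp^d|}X+\mu e^{\gamma X}\Big)\,d\mathrm{vol},\qquad Q=\frac d\gamma+\frac\gamma2 .
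\]
Here $\mu>0$, and $P$ is the conformally covariant operator of order $d$ whose Green function has the singularity $\ln\frac1{|x-y|}$. For $d=2$ this is $-\Delta/2\pi$, and the path integral was constructed by David--Kupiainen--Rhodes--Vargas \cite{DKRV}. In higher even dimensions the theory was studied by Levy--Oz \cite{LO} and constructed by Cercl\'e \cite{Cer}.

These constructions express the correlations of the vertex operators $V_\alpha$ through Gaussian Multiplicative Chaos (GMC). Let $M$ be the GMC measure with parameter $\gamma$, relative to Lebesgue measure, of the Gaussian field on $\R^d$ with covariance
\begin{equation}\label{sphere}
K(x,y)=\ln\frac1{|x-y|}+\sigma(x)+\sigma(y),\qquad \sigma(x)=\tfrac12\ln(1+|x|^2).
\end{equation}
Let $U_N$ be the set of $\bz=(z_1,\dots,z_N)\in(\R^d)^N$ with distinct entries, and put $s=(\sum_i\alpha_i-2Q)/\gamma$. Then $\langle\prod_iV_{\alpha_i}(z_i)\rangle$ equals, up to a factor independent of $\bz$,
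\begin{equation}\label{G}
G(\bz)=\prod_{i<j}|z_i-z_j|^{-\alpha_i\alpha_j}\;\E\bigg[\bigg(\int_{\R^d}\frac{e^{\gamma^2(s+1)\sigma(x)}}{\prod_i|x-z_i|^{\gamma\alpha_i}}\,M(dx)\bigg)^{-s}\bigg].
\end{equation}
We take \eqref{G} as the definition for all $d\ge1$ and $0<\gamma\le\sqrt{2d}$. It is finite and positive under the \emph{extended Seiberg bounds}
\begin{equation}\label{seiberg}
\alpha_i<Q\quad\forall i,\qquad -s<\frac{2d}{\gamma^2}\wedge\min_i\frac2\gamma(Q-\alpha_i).
\end{equation}
The usual Seiberg bounds are the case $s>0$.

The regularity of $G$ has been studied for $d=2$ and $\gamma<2$. Under the usual Seiberg bounds, Kupiainen--Rhodes--Vargas \cite{KRV} proved that $G$ is $C^2$ on $U_N$, and Oikarinen \cite{Oik} proved that it is $C^\infty$. Smoothness was extended to compact surfaces in \cite{Oik2}, and Wu--Xu \cite{WX} recently gave a geometric proof. The Conformal Bootstrap \cite{GKRV,GKRV2,BGKRX} writes $G$ as an integral of squared moduli of holomorphic conformal blocks, when Seiberg bounds hold in each piece of a pants decomposition. In that setting it gives access to analyticity near a fixed configuration. For colliding insertions, Baverez--Wong \cite{BW} found the leading asymptotics of the four-point function.

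The proof in \cite{Oik} rests on fusion estimates with a power gain that vanishes at $\gamma=2$, and the Bootstrap rests on the Hilbert space and the Virasoro symmetry of the two-dimensional theory. In this article we use none of these. We obtain analyticity in all dimensions and at the critical coupling, where to our knowledge even smoothness was not known. We also control all derivatives, relative to $G$ itself, uniformly on $U_N$. This appears to be new already for $d=2$ and $\gamma<2$.

\subsection{Main result}
For $\bz\in U_N$ and $\bw\in(\C^d)^N$ set
\[
\|\bw\|_\bz=\max_{i\neq j}\frac{|w_i-w_j|}{|z_i-z_j|}.
\]

\begin{theorem}\label{main}
Let $d\ge1$, $0<\gamma\le\sqrt{2d}$ and $N\ge3$, and let $(\alpha_i)\in\R^N$ satisfy \eqref{seiberg}. Then $G$ is real analytic on $U_N$. There are $c,C>0$, depending only on $d,\gamma,N$ and an upper bound for $\max_i|\alpha_i|$, such that for every $\bz\in U_N$ the function $\bw\mapsto G(\bz+\bw)$ extends holomorphically to $\{\|\bw\|_\bz<c\}$ and satisfies there
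\begin{equation}\label{mainbound}
\Big|\frac{G(\bz+\bw)}{G(\bz)}-1\Big|\le C\|\bw\|_\bz .
\end{equation}
In particular, with $\delta_i=\min_{j\ne i}|z_i-z_j|$, every nonzero multi-index $k=(k_1,\dots,k_N)$ satisfies
\begin{equation}\label{derivatives}
\big|\partial_{z_1}^{k_1}\cdots\partial_{z_N}^{k_N}\ln G(\bz)\big|\le C^{|k|}\,k!\prod_{i=1}^N\delta_i^{-|k_i|},\qquad \bz\in U_N.
\end{equation}
\end{theorem}

\begin{remark}
The scale in these estimates is optimal. Suppose $s,\alpha_1,\alpha_2>0$ and $\alpha_1+\alpha_2<Q$. The expectation in \eqref{G} then stays between two positive constants as $z_1\to z_2$, so $\ln G=-\alpha_1\alpha_2\ln|z_1-z_2|+O(1)$. Hence the radius of convergence in $z_1$ is at most $|z_1-z_2|$, and the derivatives of $\ln G$ of order $n\geq1$ in $z_1$ cannot all be $o(|z_1-z_2|^{-n})$.
\end{remark}

Theorem \ref{main} follows from a statement on general fields. The \emph{admissible} covariances are introduced in Definition \ref{admissible}. They include \eqref{sphere} and the free field on any closed surface with a real analytic metric. They also include the restriction to a relatively compact open set of \emph{any} covariance of the form $\ln\frac1{|x-y|}+L(x,y)$ with $L$ real analytic.

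\begin{theorem}\label{general}
Let $K$ be an admissible covariance on an open set $D\subset\R^d$, and let $M$ be its GMC measure with parameter $0<\gamma\le\sqrt{2d}$. Let $f>0$ be real analytic on $D$, let $(\alpha_i)\in\R^N$ and $q<2d/\gamma^2$, and set
\[
Z(\bz)=\E\Big[\Big(\int_De^{\gamma\sum_i\alpha_iK(x,z_i)}f(x)\,M(dx)\Big)^q\Big].
\]
For every compact $S\subset D$ there are $c,C>0$ with the following property. If $\bz\in U_N\cap S^N$ and $Z(\bz)<\infty$, then $\bw\mapsto Z(\bz+\bw)$ extends holomorphically to $\{\|\bw\|_\bz+\max_i|w_i|<c\}$, and $|Z(\bz+\bw)|\le CZ(\bz)$ there. The constants are uniform for bounded $q$ and $(\alpha_i)$.
\end{theorem}

\subsection{Perspectives}
Since \eqref{mainbound} is unchanged when $G$ is multiplied by a constant, it survives renormalization. By Vitali's theorem, a pointwise limit of constant multiples of correlation functions with bounded momenta is real analytic, and all derivatives converge. This applies to the insertions with $\alpha_i=Q$ of \cite{DKRV2}, obtained as limits $\alpha_i\uparrow Q$. For the same reason, pointwise fusion asymptotics such as those of \cite{BW} can be differentiated to any order in the rescaled positions.

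We do not determine the best value of $c$, or the maximal domain of holomorphy. For $d\ge3$ this is related to the existence of a Wick rotation, and our method, which is perturbative in the size of the deformation, does not decide it.

\section{Mathematical background}

\subsection{Logarithmically correlated fields and Gaussian Multiplicative Chaos}
Let $D\subset\R^d$ be open, and let $X$ be a centered Gaussian field on $D$ with covariance
\begin{equation}\label{cov}
K(x,y)=\ln\frac1{|x-y|}+L(x,y),\qquad L\in C^\infty(D\times D).
\end{equation}
Fix a smooth, compactly supported, radial mollifier $\rho\ge0$ and let $X_\eps=\rho_\eps*X$. On compact sets its covariance satisfies $K_\eps(x,y)=-\ln(|x-y|\vee\eps)+O(1)$, and $K_\eps\to K$ locally uniformly off the diagonal. Put
\[
M^\eps(dx)=c_\eps\,e^{\gamma X_\eps(x)-\frac{\gamma^2}2K_\eps(x,x)}\,dx,
\]
where $c_\eps=1$ if $\gamma<\sqrt{2d}$ and $c_\eps=\sqrt{\ln(1/\eps)}$ if $\gamma=\sqrt{2d}$. We write $M(\omega)=\int\omega\,dM$. We use the following standard facts; see \cite{Kah,RV,Ber} for $\gamma<\sqrt{2d}$, and \cite{DRSV,DRSV2}, \cite[Theorem 5.3]{JSW} and \cite{Pow} for $\gamma=\sqrt{2d}$.
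\begin{itemize}
\item[(M1)] $M^\eps$ converges vaguely in probability to a Radon measure $M$, which almost surely has no atoms.
\item[(M2)] $\E[M(B)^q]<\infty$ for every ball $B\Subset D$ and every real $q<2d/\gamma^2$. If also $q>0$, then $\E[M(B(x,r))^q]\le r^{\gamma Qq-\gamma^2q^2/2+o(1)}$ as $r\to0$.
\item[(M3)] If $\gamma<\sqrt{2d}$, then $\E\int F(x,M)\,M(dx)=\int\E[F(x,e^{\gamma^2K(x,\cdot)}M)]\,dx$ for $F\ge0$.
\end{itemize}
We also need two comparison results.

\begin{proposition}[Junnila--Saksman {\cite[Theorem 1.1]{JS}}]\label{unique}
Let $T\subset\R^d$ be compact, let $\nu_n$ be finite measures on $T$, and let $Y_n,\tilde Y_n$ be centered Gaussian fields on $T$ with H\"older continuous covariances $C_n,\tilde C_n$. Assume that $C_n-\tilde C_n$ is uniformly bounded and tends to $0$ uniformly on $\{|x-y|>r\}$ for every $r>0$. If $e^{\tilde Y_n-\frac12\E\tilde Y_n^2}\nu_n$ converges in law to an almost surely non-atomic measure, then $e^{Y_n-\frac12\E Y_n^2}\nu_n$ converges in law to the same measure.
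\end{proposition}

\begin{lemma}\label{kahane}
Let $p\ge1$ and $\varphi_p(m)=m(1+m)^{-p}$. Let $Y_0,Y_1$ be continuous centered Gaussian fields on a compact set, whose covariances differ by at most $R$. For a finite measure $\nu$ put $\cM_j=\int e^{Y_j-\frac12\E Y_j^2}d\nu$. Then $\E\varphi_p(\cM_1)\le e^{C_pR}\,\E\varphi_p(\cM_0)$.
\end{lemma}

\begin{proof}
Take the fields independent and define $\cM_\theta$ from $\sqrt{1-\theta}\,Y_0+\sqrt\theta\,Y_1$. Kahane's interpolation formula \cite{Kah} gives $|\frac d{d\theta}\E\varphi_p(\cM_\theta)|\le\frac R2\E[\cM_\theta^2|\varphi_p''(\cM_\theta)|]$. Since $m^2|\varphi_p''(m)|\le p(p+3)\varphi_p(m)$, Gr\"onwall's lemma applies.
\end{proof}

For a function $h$ on $D$, the Cameron--Martin norm $\|h\|_\cH$ is the least constant such that $|\langle h,\phi\rangle|\le\|h\|_\cH\langle\phi,K\phi\rangle^{1/2}$ for all real $\phi\in C_c^\infty(D)$. Let $\cB$ be the Banach space of continuous $h$ with $\|h\|_*:=\|h\|_\cH+\|h\|_\infty<\infty$.

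\begin{definition}\label{admissible}
The covariance \eqref{cov} is \emph{admissible} if
\begin{itemize}
\item[(A1)] $L$ is real analytic on $D\times D$;
\item[(A2)] for each ball $B\Subset D$ we have $\|h\|_\cH\le C_B\|h\|_{H^{d/2}(\R^d)}$ for all $h\in C_c^\infty(B)$;
\item[(A3)] if $\chi\in C_c^\infty(D)$ equals $1$ near $z$, then $x\mapsto(1-\chi)K(x,\cdot)$ is a real analytic $\cB$-valued function near $z$.
\end{itemize}
\end{definition}

The next lemma is proved in Appendix \ref{app_adm}.

\begin{lemma}\label{examples}
The following covariances are admissible.
\begin{enumerate}
\item The covariance \eqref{sphere} on $D=\R^d$.
\item $1+2\pi\mathcal G$, where $\mathcal G$ is the zero mean Green function of a closed connected surface with a real analytic metric. Here $D$ consists of finitely many disjoint isothermal charts, covering the surface up to a null set and placed side by side in $\R^2$.
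\item The restriction to $D\Subset D'$ of any covariance \eqref{cov} on an open set $D'$ with $L$ real analytic on $D'\times D'$.
\end{enumerate}
\end{lemma}

\subsection{Liouville correlation functions}
The field \eqref{sphere} is the zero mean field on $\Sp^d$ plus an independent Gaussian constant. The constant only multiplies $G$ by a number. We need the following properties, which go back to \cite{DKRV,Cer}. Appendix \ref{app_G} checks them in our range of parameters.

\begin{lemma}\label{scaling}
Under \eqref{seiberg} we have $0<G<\infty$ on $U_N$. Moreover $G$ is invariant under translations and homogeneous under dilations.
\end{lemma}

\subsection{Separately analytic functions}
We will use a classical theorem of Bernstein twice, and we recall its proof.

\begin{lemma}\label{bernstein}
For every $n$ there are $\theta_n,C_n>0$ with the following property. Let $\Phi$ be a function on $(-r,r)^n$. Suppose that, whenever all variables but one are fixed, $\Phi$ extends holomorphically to the disc of radius $r$ in the remaining one, with modulus at most $R$. Then $\Phi$ extends holomorphically to the polydisc of radius $\theta_nr$, with modulus at most $C_nR$.
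\end{lemma}

\begin{proof}
Take $r=2$. By Cauchy's estimates $\Phi$ is Lipschitz on $[-1,1]^n$. Let $c_k$ be its coefficients in the basis $\prod_jT_{k_j}(t_j)$ of Chebyshev polynomials. Write $t_j=\cos\vartheta_j$ and shift the $\vartheta_j$ contour by $i\ln2$. This gives $|c_k|\le2^nR\,2^{-k_j}$ for each $j$, so $|c_k|\le2^nR\,2^{-|k|/n}$. On a complex neighbourhood of $[-1,1]$ we have $|T_l|\le2^{l/2n}$ for all $l$. The Chebyshev series therefore converges on the product of these neighbourhoods, with the required bound.
\end{proof}

\section{A complex Kahane inequality}\label{sec_tree}

In this section we prove a version of Lemma \ref{kahane} for complex changes of covariance that are organized along a tree.

A \emph{tree on} a set $T\subset\R^d$ is a finite rooted tree whose vertices are labelled by Borel subsets of $T$, possibly empty. The root is $T$, and the children of each non-leaf vertex form a partition of it. We denote a vertex and its label by the same letter.

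\begin{definition}\label{carried}
A finite family $(a_k,b_k)_{k\in I}$ of pairs of bounded real Borel functions on $T$ is \emph{carried} by the tree if $I$ is partitioned into sets $I_A$, indexed by the non-leaf vertices $A$, such that
\begin{enumerate}
\item for $k\in I_A$, both $a_k$ and $b_k$ vanish outside $A$;
\item for $k\in I_A$ and each child of $A$, at least one of $a_k,b_k$ vanishes on that child;
\item $\sum_{k\in I_A}(\|a_k\|_\infty+\|b_k\|_\infty)\le1$.
\end{enumerate}
\end{definition}

Let $\xi_k,\xi_k'$ be independent standard Gaussians and let $\mathsf h_n$ be the orthonormal Hermite polynomials. For complex $\lambda=(\lambda_k)$ with $|\lambda_k|<1$, define
\[
\E_\lambda[F]=\E\Big[F\prod_{k\in I}\mathsf m_k\Big],\qquad\mathsf m_k=\sum_{n\ge0}\lambda_k^n\,\mathsf h_n(\xi_k)\mathsf h_n(\xi_k').
\]
For bounded $F$ this is holomorphic in $\lambda$. For real $\lambda_k$, Mehler's formula says that $\mathsf m_k$ is the density that gives $\xi_k,\xi_k'$ the correlation $\lambda_k$. For complex $\lambda_k$ we still have
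\begin{equation}\label{mehler}
\E[\mathsf m_k\mid\xi_k]=\E[\mathsf m_k\mid\xi_k']=1,\qquad\E|\mathsf m_k|^2=(1-|\lambda_k|^2)^{-1}.
\end{equation}

\begin{proposition}\label{tree}
For $p\ge16$ and $B\ge2$ there is $\eta=\eta(p,B)\in(0,\frac12]$ with the following property. Let $(a_k,b_k)_{k\in I}$ be carried by a tree on $T$ in which every vertex has at most $B$ children, and let $\sum_{k\in I_A}|\lambda_k|\le\eta$ for every $A$. Then for every finite measure $\nu$ on $T$, the variable $\cM=\int e^{\sum_k(\xi_ka_k+\xi_k'b_k)}d\nu$ satisfies
\[
\big|\E_\lambda[e^{-\cM}]\big|\le\E\big[(1+\cM/p)^{-p}\big],\qquad\big|\E_\lambda[\cM e^{-\cM}]\big|\le C_p\,\E\varphi_p(\cM).
\]
\end{proposition}

The total variation of $\E_\lambda$ can grow exponentially with the number of vertices, whereas these bounds depend neither on the size of the tree nor on $\nu$. The reason is that $e^{-m}$ is multiplicative, while its majorant $(1+m/p)^{-p}$ is strictly supermultiplicative. The gain at each vertex pays for the complex correlations there. To quantify the gain, set
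\[
u(m)=(1+m/p)^{-p},\qquad v(m)=u(m)\,(\tau+2\tau^2),\qquad\tau=\tau(m)=\frac m{p+m}.
\]

\begin{lemma}\label{uv}
Let $p\ge16$. For $m\ge0$ and $r\in\R$,
\begin{equation}\label{doubling}
e^{-m}\le u(m),\quad me^{-m}\le2p\,v(m),\quad u(e^rm)\le e^{p|r|}u(m),\quad v(e^rm)\le e^{p|r|}v(m).
\end{equation}
Let $m_1,\dots,m_n\ge0$ have sum $m$. With $u_i=u(m_i)$ and $v_i=v(m_i)$, put
\begin{equation}\label{P}
P_0=\prod_iu_i,\qquad P_1=\sum_iv_i\prod_{l\ne i}u_l,\qquad P_2=\sum_{i<j}v_iv_j\prod_{l\ne i,j}u_l .
\end{equation}
Then $P_0+\frac15P_2\le u(m)$ and $P_1+\frac15P_2\le v(m)$.
\end{lemma}

\begin{proof}
The first inequality in \eqref{doubling} is clear. For the second, note that $v(m)\ge\frac mp(1+m/p)^{-p-1}$, and that $(1+m/p)^{p+1}e^{-m}$ is maximal at $m=1$, where it is at most $2$. The last two hold because $mu'/u$ and $mv'/v$ take values in $[-p,2]$.

Now let $n=2$. Write $g(\tau)=\tau+2\tau^2$, $x=\tau(m_1)$, $y=\tau(m_2)$ and $t=\tau(m)$. A computation gives
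\[
\frac{u(m)}{u_1u_2}=(1-xy)^{-p}\ge1+16xy,\qquad x+y-t=xy\,\frac{2-x-y}{1-xy}\in[0,2xy].
\]
Hence $t^2-x^2-y^2=2xy-(x+y-t)(x+y+t)\ge2xy-4xy(x+y)$, and so
\[
g(t)-g(x)-g(y)\ge2xy-8xy(x+y).
\]
Since $g(t)\ge t\ge(x+y)/2$, it follows that $(1+16xy)g(t)\ge g(x)+g(y)+2xy$. As $g(x)g(y)\le9xy$, both claims hold for $n=2$.

Adding one more mass, with values $\hat u,\hat v$, replaces $(P_0,P_1,P_2)$ by $(P_0\hat u,\;P_1\hat u+P_0\hat v,\;P_2\hat u+P_1\hat v)$. By induction the two new left-hand sides are at most
\[
u(m)\hat u+\tfrac15v(m)\hat v\qquad\text{and}\qquad v(m)\hat u+u(m)\hat v+\tfrac15v(m)\hat v ,
\]
and the case $n=2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tree}]
Let $Y_A=\sum_{k\in I_A}(\xi_ka_k+\xi_k'b_k)$, with $Y_A=0$ for a leaf. For a bounded real Borel function $h$ put
\[
\cM_A(h)=\int_A\exp\Big(h+\sum_{A'}Y_{A'}\Big)d\nu,
\]
where $A'$ runs over $A$ and its descendants. Define
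\[
F_A(h)=\E_\lambda e^{-\cM_A(h)},\qquad U_A(h)=\E u(\cM_A(h)),\qquad V_A(h)=\E v(\cM_A(h)),
\]
and $F_A'(h;\phi)=\frac d{d\theta}F_A(h+\theta\phi)|_{\theta=0}$. These depend on $h$ only through $h|_A$. We prove, from the leaves to the root, that
\begin{equation}\label{induction}
|F_A(h)|\le U_A(h),\qquad|F_A'(h;\phi)|\le2p\,\|\phi\|_\infty V_A(h)
\end{equation}
for all bounded real $h,\phi$. At the root, with $h=0$ and $\phi=1$, this gives the proposition, because $v\le C_p\varphi_p$.

For a leaf, \eqref{induction} follows from \eqref{doubling}. Suppose it holds for the children $A_i$ of $A$. Write $F_i=F_{A_i}$ and so on, and put $Y=Y_A$, $y=\|Y\|_\infty$ and $\kappa=\prod_{k\in I_A}\mathsf m_k-1$. We may assume $\|\phi\|_\infty=1$. Since $\cM_A(h)=\sum_i\cM_i(h+Y)$ and different children involve independent Gaussians,
\begin{equation}\label{recursion}
\begin{aligned}
F_A(h)&=\E\Big[(1+\kappa)\prod_iF_i(h+Y)\Big],\\
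F_A'(h;\phi)&=\E\Big[(1+\kappa)\sum_iF_i'(h+Y;\phi)\prod_{l\ne i}F_l(h+Y)\Big].
\end{aligned}
\end{equation}
Let $P_j(h)$ be the expressions \eqref{P} formed with $U_i(h)$ and $V_i(h)$. Lemma \ref{uv} and the same independence give
\begin{equation}\label{gain}
\E P_0(h+Y)+\tfrac15\E P_2(h+Y)\le U_A(h),\qquad\E P_1(h+Y)+\tfrac15\E P_2(h+Y)\le V_A(h).
\end{equation}
By Definition \ref{carried}(3) and convexity, $\E y\le1$ and $\E e^{ry}\le\E e^{r|\xi|}$ for $r>0$, where $\xi$ is a standard Gaussian. So \eqref{doubling} and Jensen's inequality yield
\begin{equation}\label{gain2}
\E P_2(h+Y)\ge\E[e^{-Bpy}]\,P_2(h)\ge e^{-Bp}P_2(h).
\end{equation}

The terms of \eqref{recursion} without $\kappa$ are bounded by $\E P_0(h+Y)$ and $2p\,\E P_1(h+Y)$ respectively. By \eqref{gain} and \eqref{gain2} it suffices to bound the terms with $\kappa$ by $C(p,B)\,\eta P_2(h)$, and then to take $\eta$ small.

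By \eqref{mehler}, $\E|\kappa|^2\le(1-\eta^2)^{-1}-1\le2\eta^2$. By Definition \ref{carried}(2), $Y|_{A_i}$ involves at most one variable from each pair $(\xi_k,\xi_k')$. Hence \eqref{mehler} also gives
\begin{equation}\label{orth}
\E[\kappa\,\Psi(Y|_{A_i})]=0\qquad\text{for every $i$ and every bounded $\Psi$.}
\end{equation}
Let $\Delta_i=F_i(h+Y)-F_i(h)$. By the induction hypothesis and \eqref{doubling},
\[
|\Delta_i|\le2p\,y\,e^{py}V_i(h),\qquad|F_i(h)+\theta\Delta_i|\le e^{py}U_i(h)\quad(0\le\theta\le1).
\]
Consider the term with $\kappa$ in the first line of \eqref{recursion}. By \eqref{orth} we may subtract from $\prod_i(F_i(h)+\Delta_i)$ its terms of degree $0$ and $1$ in $(\Delta_i)$. By Taylor's formula the rest is at most $4p^2y^2e^{Bpy}P_2(h)$ in modulus. In the second line we may subtract $\sum_iF_i'(h+Y;\phi)\prod_{l\ne i}F_l(h)$, and the rest is at most $8p^2y\,e^{Bpy}P_2(h)$. In both cases the Cauchy--Schwarz inequality gives the bound $C(p,B)\,\eta P_2(h)$.
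\end{proof}

\section{Sketch of the proof}

Differentiating \eqref{G} in $z_i$ worsens the singularity at $z_i$. We avoid this by moving the insertions with a diffeomorphism $\psi_t$ and changing variables. This device is familiar from Hunziker's work on molecular Hamiltonians \cite{Hun}, and diffeomorphism covariance was used in LCFT by Kupiainen--Oikarinen \cite{KO}. The singularities then stay fixed, and the covariance changes by
\begin{equation}\label{H}
H_t(x,y)=K(\psi_t(x),\psi_t(y))-K(x,y).
\end{equation}
This kernel is $O(|t|)$. For $d\ge2$, however, it is in general discontinuous on the diagonal, and every scale contributes equally to it. One therefore cannot treat it by a density with respect to the law of $X$.

We cut $H_t$ by a Whitney decomposition of the complement of the diagonal. Each piece correlates two regions whose distance is comparable to their size, and the pieces can be sorted into boundedly many trees. Proposition \ref{tree} allows us to make $t$ complex in one tree at a time. The rest of the field and all the insertions are absorbed in the arbitrary measure $\nu$, which is why collisions and the critical coupling cause no loss. Lemma \ref{bernstein} combines the trees. Finally, any displacement $\bw$ is a sum of translations of clusters of insertions, and a second use of Lemma \ref{bernstein} combines the clusters.

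\section{Proof of analyticity}

Fix an admissible $K$, a compact set $S\subset D$ and constants $(c_\beta)$ indexed by multi-indices. A \emph{bump of size $\delta$} is a smooth vector field $\zeta$, supported in a ball $B(z,\delta)$ with $z\in S$, such that $|\partial^\beta\zeta|\le c_\beta\delta^{1-|\beta|}$ for all $\beta$. Put $\psi_t=\mathrm{id}+t\zeta$. For small $\delta$ and small real $t$ this is a bi-Lipschitz diffeomorphism of $D$ preserving $B(z,\delta)$, and we define $H_t$ by \eqref{H}. Constants may depend on $K,\gamma,S$ and $(c_\beta)$, but not on the bump or its size.

\subsection{Decomposition of the covariance}

\begin{lemma}\label{decomposition}
There are $\delta_0,t_0,C>0$ and integers $J,B$ such that every bump of size $\delta\le\delta_0$ admits the following data: a countable set $I=I_1\sqcup\dots\sqcup I_J$, real functions $a_k,b_k\in\cB$, and holomorphic functions $\lambda_k$ on $\{|t|<t_0\}$, real for real $t$, with these properties.
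\begin{enumerate}
\item For real $t$ and $x\ne y$,
\begin{equation}\label{series}
\gamma^2H_t(x,y)=\sum_{k\in I}\lambda_k(t)\big(a_k(x)b_k(y)+b_k(x)a_k(y)\big).
\end{equation}
For complex $t$ the series of absolute values is at most $C|t|$. It converges normally on $\{|t|<t_0,\ |x-y|\ge r\}$ for every $r>0$.
\item For every finite $I'\subset I$, the kernel $\gamma^2K-\sum_{k\in I'}(a_k\otimes a_k+b_k\otimes b_k)$ is positive semidefinite.
\item Let $T\subset D$ be compact and let $I'$ be a finite subset of some $I_j$. For all small $\eps$, the family $(\rho_\eps*a_k,\rho_\eps*b_k)_{k\in I'}$ is carried by a tree on $T$ with at most $B$ children per vertex, and $\sum_{k\in I'_A}|\lambda_k(t)|\le C|t|$ at every vertex $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness there are $r_1\in(0,1)$ and finitely many cutoffs, each supported in a ball compactly contained in $D$, such that for every $z\in S$ one of them, $\chi$, equals $1$ on $B(z,2r_1)$. Let $\Lambda\ge4$ be a constant to be chosen, and assume $\Lambda\delta\le r_1$. Let $\chi_0$ be a standard cutoff equal to $1$ on $B(z,\Lambda\delta)$ and supported in $B(z,2\Lambda\delta)$. Since $H_t(x,y)=0$ unless $x$ or $y$ lies in $B(z,\delta)$, we have
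\[
H_t(x,y)=H_t^{\rm near}(x,y)+H_t^{\rm far}(x,y)+H_t^{\rm far}(y,x),
\]
where
\[
H_t^{\rm near}=(\chi_0\otimes\chi_0)H_t,\qquad H_t^{\rm far}(x,y)=(1-\chi_0(y))\big(K(\psi_t(x),y)-K(x,y)\big).
\]
Below, $\kappa>0$ is a small constant that is fixed in Steps 3 and 4.

\smallskip
\emph{Step 1: the far part.} Suppose $h$ is supported in a ball of radius $O(r)$, with $r=O(1)$, and $|\partial^\beta h|\le r^{-|\beta|}$ for $|\beta|\le d$. Interpolation between $L^2$ and $H^d$ gives $\|h\|_{H^{d/2}}\le C$. So $\|h\|_*\le C$ by (A2), if $h$ is smooth and supported in $\operatorname{supp}\chi$.

For a multi-index $\beta\ne0$ and $1\le l\le|\beta|$, let $f_{\beta,l}(x)$ be the coefficient of $t^l$ in $((\psi_t(x)-z)/\delta)^\beta$, and let
\[
g_\beta(y)=(1-\chi_0(y))\,\delta^{|\beta|}\,\partial_x^\beta K(z,y)/\beta! .
\]
The function $f_{\beta,l}$ is supported in $B(z,\delta)$, and the preceding remark gives $\|f_{\beta,l}\|_*\le C^{|\beta|}$.

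We claim that $\|g_\beta\|_*\le(C/\Lambda)^{|\beta|}$, with $C$ independent of $\Lambda$. By (A3), $(1-\chi)g_\beta$ has norm at most $(C\delta)^{|\beta|}$. Cut $\chi g_\beta$ smoothly into annuli $|y-z|\asymp r=2^j\Lambda\delta$, $j\ge0$. On such an annulus, (A1) and Cauchy's estimates give
\[
|\partial_x^\beta\partial_y^{\beta'}K(z,y)|\le C^{|\beta|}\beta!\,r^{-|\beta|-|\beta'|},\qquad\beta\ne0,\quad|\beta'|\le d.
\]
So the $j$th piece has norm at most $(C2^{-j}/\Lambda)^{|\beta|}$, and summing over $j$ proves the claim.

Fix $\Lambda$ so large that $\|g_\beta\|_*$ and $\|f_{\beta,l}\|_*\|g_\beta\|_*$ are at most $8^{-|\beta|}$. Taylor expansion at $z$ gives $H_t^{\rm far}=\sum_{\beta,l}t^lf_{\beta,l}\otimes g_\beta$. Omit the zero terms. For $k=(\beta,l)$, let $a_k$ and $b_k$ be the positive multiples of $f_{\beta,l}$ and $g_\beta$ of norm $\kappa2^{-|\beta|}$. Then
\[
\gamma^2H_t^{\rm far}=\sum_k\lambda_k(t)\,a_k\otimes b_k,\qquad|\lambda_k(t)|\le\gamma^2\kappa^{-2}2^{-|\beta|}|t|\quad(|t|\le1).
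\]
These indices form $I_1$.

\smallskip
\emph{Step 2: the near part.} Let $x,y\in B(z,2\Lambda\delta)$, and put $e=\frac{x-y}{|x-y|}$ and $\Theta=\frac{\zeta(x)-\zeta(y)}{|x-y|}$. Then
\[
H_t(x,y)=-\tfrac12\ln\big(1+2t\,e\cdot\Theta+t^2|\Theta|^2\big)+L(x+t\zeta(x),y+t\zeta(y))-L(x,y).
\]
Since $|x-y|\le4\Lambda\delta$, the derivatives of $e$ and $\Theta$ of order $n\ge0$ are $O(|x-y|^{-n})$. By (A1), $H_t^{\rm near}$ is therefore holomorphic in a fixed disc $|t|<t_0\le1$, and
\begin{equation}\label{symbol}
|\partial_{x,y}^\beta H_t^{\rm near}(x,y)|\le C_\beta|t|\,|x-y|^{-|\beta|}.
\end{equation}

Take a Whitney decomposition of the complement of the diagonal in $\R^{2d}$ \cite[Chapter VI]{Ste}. It consists of dyadic cubes $W=W'\times W''$ of side $\ell=\ell_W$, whose distance to the diagonal lies between $\diam W$ and $4\diam W$. It comes with a partition of unity $\phi_W$ supported in $\frac98W$, with $|\partial^\beta\phi_W|\le C_\beta\ell^{-|\beta|}$. On $\frac54W$ we have
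\begin{equation}\label{separation}
\tfrac74\sqrt d\,\ell\le|x-y|\le C_d\,\ell ,
\end{equation}
so the cubes $\frac54W$ have bounded overlap. Keep those $W$ for which $\frac98W$ meets $B(z,2\Lambda\delta)^2$. For $\delta_0$ small, $\frac54W'$ and $\frac54W''$ then lie in $B(z,r_1)$, and $\ell\le1$.

Expand $\phi_WH_t^{\rm near}$ in the sine basis $e_n'(x)e_n''(y)$ of the cube $\frac54W$, where $n\in\{1,2,\dots\}^{2d}$ and the factors have supremum $1$. By \eqref{symbol} the coefficients are $O(|t||n|^{-r})$ for every $r$, uniformly in $W$. Let $\theta',\theta''$ be standard cutoffs, equal to $1$ on $\frac98W',\frac98W''$ and supported in $\frac54W',\frac54W''$. For $k=(W,n)$ put
\[
a_k=\kappa|n|^{-3d}\,\theta'e_n',\qquad b_k=\kappa|n|^{-3d}\,\theta''e_n''.
\]
Then $\gamma^2H_t^{\rm near}=2\sum_k\lambda_k(t)\,a_k\otimes b_k$, with $|\lambda_k(t)|\le C\kappa^{-2}|t||n|^{-3d}$. Since $H_t^{\rm near}$ is symmetric, we may symmetrize this sum. Only finitely many of the cubes $\frac54W$ meet $\{|x-y|\ge r\}$. With the bounded overlap and Step 1, this proves (1).

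\smallskip
\emph{Step 3: positivity.} Let $h=\sum_kx_ka_k$ be a finite real combination of the functions from Step 2. Let $h_\ell$ be the part with $\ell_W=\ell$, and let $s_\ell$ be the corresponding sum of the $x_k^2$. The derivatives of $a_k$ of order $j\le d$ are at most $C\kappa|n|^{-2d}\ell^{-j}$. For fixed $\ell$ the cubes $\frac54W'$ have bounded overlap. Hence, by the Cauchy--Schwarz inequality in $n$,
\[
\int(1+\ell|\xi|)^{2d}|\hat h_\ell(\xi)|^2\,d\xi\le C\kappa^2\ell^ds_\ell .
\]
Summing over dyadic $\ell\le1$, we have $\sum_\ell\ell^d(1+\ell|\xi|)^{-2d}\le C(1+|\xi|)^{-d}$. The Cauchy--Schwarz inequality in $\ell$ now gives $\|h\|_{H^{d/2}}^2\le C\kappa^2\sum_kx_k^2$. The same holds for the $b_k$. The functions from Step 1 have summable norms, so by (A2)
\[
\Big\|\sum_{k\in I'}(x_ka_k+y_kb_k)\Big\|_\cH^2\le C\kappa^2\sum_{k\in I'}(x_k^2+y_k^2)
\]
for all finite $I'\subset I$. Choosing $x_k=\langle a_k,\phi\rangle$ and $y_k=\langle b_k,\phi\rangle$ gives $\sum_{I'}(x_k^2+y_k^2)\le C\kappa^2\langle\phi,K\phi\rangle$. This is (2) once $C\kappa^2\le\gamma^2$.

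\smallskip
\emph{Step 4: the trees.} For $I_1$, assign all indices to the root $T$, with the two children $T\cap B(z,2\delta)$ and $T\setminus B(z,2\delta)$.

For the other indices we use the well-known one-third trick. For each $o\in\{0,\frac13\}^d$, the cubes $2^{-j}([0,1)^d+i+(-1)^jo)$, with $j\in\Z$ and $i\in\Z^d$, form a nested dyadic grid. A compact set of diameter less than $2^{-j}/3$ lies in the interior of a cube of level $j$ in one of these $2^d$ grids. So there is an integer $m\ge1$, depending only on $d$, such that for each $W$ the closure of $\frac54W'\cup\frac54W''$ lies in the interior of a grid cube $R_W$ of side $2^m\ell_W$. Each cube arises from a bounded number of $W$. By \eqref{separation}, no subcube of $R_W$ of side $\ell_W$ meets both $\frac54W'$ and $\frac54W''$. These inclusions and separations persist when the two sets are slightly enlarged.

Sort the indices $(W,n)$ according to the grid of $R_W$ and its level modulo $m$. This gives the classes $I_2,\dots,I_J$. Given a finite subset $I'$ of one class, choose a level in that class so coarse that at most $2^d$ of its cubes cover $T$ and all the relevant $R_W$. These are the children of the root. Divide each cube repeatedly into $2^{dm}$ subcubes, stop below the smallest $R_W$, and intersect all labels with $T$. Assign $(W,n)$ to the vertex $R_W$.

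In all cases, conditions (1) and (2) of Definition \ref{carried} hold for the mollified functions when $\eps$ is small. Condition (3) holds when $\kappa$ is small. The bound on $\sum|\lambda_k(t)|$ follows from Steps 1 and 2.
\end{proof}

From now on $\delta\le\delta_0$, and \eqref{series} defines $H_t$ for complex $t$. Thus $H_t$ is holomorphic in $t$, continuous off the diagonal, and bounded by $C|t|$.

\subsection{Analyticity along a deformation}
For small real $t$, let $M_t$ be the limit of the measures $c_\eps e^{\gamma X_\eps\circ\psi_t-\frac{\gamma^2}2\E(X_\eps\circ\psi_t)^2}dx$. By a change of variables it exists, and
\begin{equation}\label{change}
\int F\,dM=\int(F\circ\psi_t)\det D\psi_t\;dM_t .
\end{equation}
Let $\Pi\subset D$ be finite, and let $\omega\ge0$ be continuous on $D\setminus\Pi$ and not identically zero. Let $h_t(x)$ be holomorphic in $|t|<t_0$, continuous in $x\in D\setminus\Pi$, and real for real $t$, with $|h_t|\le R|t|$. Put
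\[
\cM_t=M_t(\omega e^{h_t}).
\]
In the next two statements the constants may depend on $R$, but not otherwise on $\Pi$, $\omega$ or $h$.

\begin{lemma}\label{laplace}
Let $p\ge16$. There are $t_1,C>0$ such that, if $\omega$ has compact support in $D\setminus\Pi$, the function $t\mapsto\E[\cM_te^{-\cM_t}]$ extends holomorphically to $|t|<t_1$, with modulus at most $C\,\E\varphi_p(\cM_0)$.
\end{lemma}

\begin{proof}
Let $T$ be the support of $\omega$. Take finite sets $I^n\uparrow I$, and $\eps_n\downarrow0$ so small that Lemma \ref{decomposition}(3) applies to each $I^n\cap I_j$. Write $a_k^n,b_k^n$ for the functions mollified at scale $\eps_n$. By Lemma \ref{decomposition}(2), on $T$ the field $\gamma X_{\eps_n}$ has the law of
\[
Y_n=X_n'+\sum_{k\in I^n}(\xi_ka_k^n+\xi_k'b_k^n),
\]
where $X_n'$ is an independent Gaussian field with smooth covariance. (The idea of splitting a simpler field off $X$ is also central in \cite{JSW}.)

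For $\tau=(\tau_0,\dots,\tau_J)$, let $\lambda(\tau)_k=\lambda_k(\tau_j)$ when $k\in I^n\cap I_j$, and define
\[
\Phi_n(\tau)=\E_{\lambda(\tau)}\big[\mathcal Ne^{-\mathcal N}\big],\qquad\mathcal N=\mathcal N(\tau_0)=c_{\eps_n}\int_T\omega\,e^{h_{\tau_0}}\,e^{Y_n-\frac{\gamma^2}2K_{\eps_n}(x,x)}dx .
\]
Choose $r\in(0,t_0)$, independent of $n$, so that $Rr\le\frac12$ and the sums in Lemma \ref{decomposition}(3) are at most $\eta(p,B)$ for $|t|<r$. If $\tau_1,\dots,\tau_J\in(-r,r)$, then under $\E_{\lambda(\tau)}$ the field $Y_n$ is Gaussian with covariance
\begin{equation}\label{newcov}
\gamma^2K_{\eps_n}+\sum_{k\in I^n}\lambda(\tau)_k\,(a_k^n\otimes b_k^n+b_k^n\otimes a_k^n).
\end{equation}
The sum is bounded uniformly in $n$ by Lemma \ref{decomposition}(1). It vanishes on the diagonal, because $a_k^nb_k^n=0$ on $T$. So Lemma \ref{kahane}, together with $\varphi_p(e^xm)\le e^{p|x|}\varphi_p(m)$, gives
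\begin{equation}\label{realbound}
\E_{\lambda(\tau)}\varphi_p(\mathcal N(\tau_0))\le C\,E_n,\qquad E_n:=\E\varphi_p(M^{\eps_n}(\omega)),\qquad\tau\in(-r,r)^{J+1}.
\end{equation}

Now let one variable $\tau_j$ range over the disc of radius $r$, keeping the others real. Then $\Phi_n$ is holomorphic in $\tau_j$, and we claim that $|\Phi_n|\le CE_n$.

If $j=0$, then $|h_{\tau_0}|\le\frac12$ gives $|\mathcal N|\le2\mathcal N(0)$ and $\operatorname{Re}\mathcal N\ge\frac12\mathcal N(0)$. So $|\mathcal Ne^{-\mathcal N}|\le C\varphi_p(\mathcal N(0))$, and \eqref{realbound} applies.

If $j\ge1$, condition on $X_n'$ and on the Gaussians with indices outside $I_j$, whose weights $\mathsf m_k$ are probability densities. Proposition \ref{tree} applies to the remaining Gaussians, with everything else absorbed in $\nu$. It gives $|\Phi_n(\tau)|\le C_p\,\E_{\lambda(\tau')}\varphi_p(\mathcal N)$, where $\tau'$ is $\tau$ with $\tau_j$ replaced by $0$. Again \eqref{realbound} proves the claim.

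By Lemma \ref{bernstein}, $t\mapsto\Phi_n(t,\dots,t)$ extends holomorphically to a disc $|t|<t_1$ independent of $n$, with modulus at most $CE_n$. By (M1), $E_n\to\E\varphi_p(\cM_0)$.

Finally let $t$ be real and $\tau=(t,\dots,t)$. Compare \eqref{newcov} with $\gamma^2K_{\eps_n}(\psi_t(x),\psi_t(y))$. The difference is uniformly bounded, since $\psi_t$ is bi-Lipschitz. By Lemma \ref{decomposition}(1), both kernels tend to $\gamma^2(K+H_t)$ uniformly away from the diagonal. The measure $M_t$ has no atoms. So Proposition \ref{unique}, with $\nu_n=c_{\eps_n}\omega e^{h_t}dx$, shows that $\Phi_n(t,\dots,t)\to\E[\cM_te^{-\cM_t}]$. Vitali's theorem finishes the proof.
\end{proof}

\begin{proposition}\label{moments}
Let $q<2d/\gamma^2$. There are $t_1,C>0$, uniform for bounded $q$, such that if $\E[\cM_0^q]<\infty$, then $t\mapsto\E[\cM_t^q]$ extends holomorphically to $|t|<t_1$, with modulus at most $C\,\E[\cM_0^q]$.
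\end{proposition}

\begin{proof}
First let $q<1$, and take $p\ge16+|q|$. Suppose $\omega$ has compact support in $D\setminus\Pi$. For real $t$,
\[
\E[\cM_t^q]=\frac1{\Gamma(1-q)}\int_0^\infty\E\big[\mu\cM_te^{-\mu\cM_t}\big]\,\mu^{-q-1}d\mu .
\]
Apply Lemma \ref{laplace} to the weights $\mu\omega$. The right-hand side is then holomorphic in $|t|<t_1$, with modulus at most
\[
\frac C{\Gamma(1-q)}\int_0^\infty\E\varphi_p(\mu\cM_0)\,\mu^{-q-1}d\mu=C\,\frac{\Gamma(p+q-1)}{\Gamma(p)}\,\E[\cM_0^q]\le C\,\E[\cM_0^q].
\]
A general $\omega$ is an increasing limit on $D\setminus\Pi$ of such weights, and $M_t(\Pi)=0$. For real $t$ the moments converge, by monotone convergence if $q\ge0$, and by (M2) and dominated convergence if $q<0$. Vitali's theorem gives the claim.

If $q\ge1$, then $\gamma<\sqrt{2d}$, and we argue by induction on $\lfloor q\rfloor$. Put $\omega_x=\omega e^{\gamma^2K(x,\cdot)}$. By (M3) and \eqref{change},
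\[
\E[\cM_t^q]=\int_D\omega(x)e^{h_t(x)}\,\E\Big[M_t\big(\omega_x\,e^{h_t+\gamma^2H_t(x,\cdot)}\big)^{q-1}\Big]dx .
\]
At $t=0$ the inner expectation is finite for $\omega\,dx$-almost every $x$. Apply the induction hypothesis to it, with $\Pi\cup\{x\}$ in place of $\Pi$ and $R+C$ in place of $R$. The integrand extends to a disc independent of $x$, where it is bounded by a constant times its value at $t=0$. The extension is measurable in $x$, since its Taylor coefficients are limits of real difference quotients. Integration over $x$ completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
We use the preceding results with a compact neighbourhood $S'\subset D$ of $S$ in place of $S$. For $I\subset\{1,\dots,N\}$ write $z_I=\{z_i:i\in I\}$. Let $r_0>0$ be a small constant.

\smallskip
\emph{Moving one cluster.} Let $\bz\in U_N\cap(S')^N$ with $Z(\bz)<\infty$. Suppose that $I\neq\emptyset$ and $0<r\le r_0$ satisfy
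\begin{equation}\label{cluster}
\diam z_I\le2Nr,\qquad\dist(z_I,z_{I^c})\ge r/2 .
\end{equation}
Fix $\theta\in C_c^\infty(B(0,\frac14))$ with $\theta(0)=1$. For a unit vector $e$, the field
\[
\zeta(x)=r\,e\,\Big(1-\prod_{i\in I}\big(1-\theta((x-z_i)/r)\big)\Big)
\]
is a bump of size $3Nr$, with constants $c_\beta$ depending only on $N$ and $d$. We take $r_0\le\delta_0/3N$. The map $\psi_t$ translates the points of $z_I$ by $tre$ and fixes the other insertions. By \eqref{change}, $Z(\psi_t(z_1),\dots,\psi_t(z_N))=\E[\cM_t^q]$, where
\[
\omega=f\,e^{\gamma\sum_i\alpha_iK(\cdot,z_i)},\qquad h_t=\gamma\sum_i\alpha_iH_t(\cdot,z_i)+\ln\frac{f\circ\psi_t}f+\ln\det D\psi_t .
\]
After decreasing $t_0$, the function $h_t$ is holomorphic in $t$ and $|h_t|\le R|t|$, with $R$ independent of $\bz$, $I$ and $r$. By Proposition \ref{moments},
\begin{equation}\label{onecluster}
t\mapsto Z(\bz+tre\mathbf 1_I)\ \text{ extends holomorphically to $|t|<t_1$, with modulus at most }CZ(\bz).
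\end{equation}

\smallskip
\emph{Combining the clusters.} Fix $\bz\in U_N\cap S^N$ with $Z(\bz)<\infty$. Call $I$ a \emph{cluster} if, for some $0<r\le r_0$, it is a connected component of the graph on $\{1,\dots,N\}$ with edges $|z_i-z_j|<r$. Singletons are clusters, and any two clusters are nested or disjoint. So there are fewer than $2N$ of them.

Put $r_I=r_0\wedge\dist(z_I,z_{I^c})$. Then $\diam z_I\le Nr_I$. If $r_I=r_0$, the cluster $I$ is maximal. Otherwise there is a smallest cluster $I^+\supsetneq I$. It is connected by edges of length at most $r_I$, so $\diam z_{I^+}\le Nr_I$.

For $\bt=(t_I)$, with one $t_I\in\R^d$ for each cluster, define
\[
z_j(\bt)=z_j+\sum_{I\ni j}r_It_I .
\]
If $I$ contains exactly one of $i$ and $j$, then $r_I\le|z_i-z_j|$. Hence, for $\bt$ in a small cube independent of $\bz$, all mutual distances change by a factor in $[\frac12,2]$ and the points stay in $S'$. So $\bz(\bt)$ satisfies \eqref{cluster} with $r=r_I$, for every cluster $I$.

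Shrink the cube so that its side is less than $t_1$. Applying \eqref{onecluster} to one real coordinate after another gives $Z(\bz(\bt))\le CZ(\bz)$ on the cube. One more application shows that $\bt\mapsto Z(\bz(\bt))$ satisfies the hypothesis of Lemma \ref{bernstein}, with bound $CZ(\bz)$. It therefore extends holomorphically to a polydisc independent of $\bz$, with modulus at most $CZ(\bz)$.

Finally, for $\bw\in(\C^d)^N$ put
\[
t_I(\bw)=\frac{w_{\min I}}{r_0}\quad\text{if $I$ is maximal},\qquad t_I(\bw)=\frac{w_{\min I}-w_{\min I^+}}{r_I}\quad\text{otherwise}.
\]
This is linear in $\bw$, and $|t_I(\bw)|\le N\|\bw\|_\bz+r_0^{-1}\max_i|w_i|$. The sum defining $z_j(\bt)$ telescopes, so $\bz(\bt(\bw))=\bz+\bw$. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{scaling}, the ratio $G(\bz+\bw)/G(\bz)$ is unchanged when we translate $\bz$, translate $\bw$, or dilate both. The same is true of $\|\bw\|_\bz$. We may therefore assume $z_1=0$ and $\max_i|z_i|=1$, and replace $w_i$ by $w_i-w_1$. Then $\max_i|w_i|\le\|\bw\|_\bz$.

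Apply Theorem \ref{general} to the covariance \eqref{sphere}, with $f=e^{-2d\sigma}$, $q=-s$ and $S$ the closed unit ball. Since $\gamma\sum_i\alpha_i-2d=\gamma^2(s+1)$,
\[
G(\bz)=Z(\bz)\prod_{i<j}|z_i-z_j|^{-\alpha_i\alpha_j}\prod_ie^{s\gamma\alpha_i\sigma(z_i)}.
\]
For small $c$, the explicit factors extend holomorphically to $\|\bw\|_\bz<c$ and change there by a bounded factor. So $G(\bz+\bw)$ extends as well, with $|G(\bz+\bw)|\le CG(\bz)$. The Schwarz lemma, applied to $t\mapsto G(\bz+t\bw)/G(\bz)-1$, gives \eqref{mainbound}.

Now let $\bz\in U_N$ be arbitrary. If $|w_i|\le c'\delta_i$ for all $i$, then $\|\bw\|_\bz\le2c'$. For small $c'$, the function $\ln(G(\bz+\bw)/G(\bz))$ is thus holomorphic and bounded by $1$ on this set. Cauchy's estimates give \eqref{derivatives}. \qed

\appendix

\section{Admissible covariances}\label{app_adm}

\begin{proof}[Proof of Lemma \ref{examples}]
In cases (1) and (2), $K$ is a kernel on a closed analytic manifold $\Sigma$. We first check that $H^{d/2}(\Sigma)$ embeds continuously in $\cH$. In case (2) this follows from the definition of the Green function. In case (1), $K=\ln(2/|\hat x-\hat y|)$, where $\hat x,\hat y\in\Sp^d$ are the stereographic images of $x,y$. Its eigenvalue on constants is positive. On spherical harmonics of degree $l\ge1$, the Funk--Hecke formula gives the eigenvalue $c_d\,\Gamma(l)/\Gamma(l+d)\asymp l^{-d}$ with $c_d>0$; see \cite{Bec}. The embedding follows, and it implies (A2).

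Condition (A1) is clear in case (1). In case (2) it follows from elliptic regularity, because $(\Delta_x+\Delta_y)L$ is real analytic. In both cases $K$ is analytic off the diagonal of $\Sigma\times\Sigma$. So the map in (A3) is analytic with values in $C^d(\Sigma)$, which embeds in $\cB$.

In case (3) it suffices to prove
\begin{equation}\label{coercive}
\langle\phi,K\phi\rangle\ge c\,\|\phi\|_{H^{-d/2}}^2,\qquad\phi\in C_c^\infty(D).
\end{equation}
Indeed, restriction to $D$ then maps $H^{d/2}(\R^d)$ continuously into $\cH$. This gives (A2). It also gives (A3), after multiplication by a cutoff in $C_c^\infty(D')$ that equals $1$ on $D$.

Multiply $-\ln|x|$ by a cutoff equal to $1$ on a large ball. The Fourier transform of the product is bounded, and asymptotic to a positive multiple of $|\xi|^{-d}$. Since $L$ is smooth,
\[
\langle\phi,K\phi\rangle\ge c\,\|\phi\|_{H^{-d/2}}^2-C\|\phi\|_{H^{-d}}^2 .
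\]
Suppose that \eqref{coercive} fails. Then there are $\phi_n$ with $\|\phi_n\|_{H^{-d/2}}=1$ and $\langle\phi_n,K\phi_n\rangle\to0$. By Rellich's theorem and the last inequality, a subsequence converges in $H^{-d}$ to some $\phi\ne0$ supported in $\overline D$. Since $K$ is positive semidefinite on $D'$, the Cauchy--Schwarz inequality gives $K\phi=0$ on $D'$.

Hence $g=\ln|\cdot|*\phi$ equals the analytic function $L\phi$ on $D'$. It is also analytic off $\overline D$, so it is analytic on $\R^d$. By compactness and the explicit formula at large $|x|$, the function $\Delta^dg$ extends holomorphically to a tube $|\operatorname{Im}x|<c$, where it is $O((1+|x|)^{-2d})$. Its Fourier transform, a nonzero multiple of $|\xi|^d\hat\phi(\xi)$, therefore decays exponentially. So $\phi$ is real analytic and compactly supported. This forces $\phi=0$, a contradiction.
\end{proof}

\section{Finiteness and scaling of the correlation functions}\label{app_G}

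\begin{proof}[Proof of Lemma \ref{scaling}]
Let $\omega_\bz$ be the integrand in \eqref{G}, and let $0<q<\frac{2d}{\gamma^2}\wedge\min_i\frac2\gamma(Q-\alpha_i)$. By (M2), the contribution of the annulus $|x-z_i|\asymp r$ to $M(\omega_\bz)$ has $q$th moment at most $r^{q\gamma(Q-\alpha_i-\gamma q/2)+o(1)}$. This decays geometrically along dyadic $r$.

Near infinity, $\omega_\bz\le C|x|^{-2d}$. The kernel \eqref{sphere} is invariant under $x\mapsto x/|x|^2$. By Proposition \ref{unique}, applied on compact subsets of $\R^d\setminus\{0\}$, the image of $|x|^{-2d}M(dx)$ under this map has the law of $M$. Altogether $\E[M(\omega_\bz)^q]<\infty$. Together with the negative moments in (M2), this gives $0<G<\infty$.

Let $\psi(x)=rx+x_0$ with $r>0$, and let $M^\psi$ be the GMC measure of $X\circ\psi$. Then $M(\omega)=r^dM^\psi(\omega\circ\psi)$. The covariance of $X\circ\psi$ is $K(x,y)+b(x)+b(y)$, where $b=\sigma\circ\psi-\sigma-\frac12\ln r$. The function $b$ is smooth on $\Sp^d$, so $b\in\cH$. Thus there is a centered variable $\xi$, jointly Gaussian with $X$, such that $\E[\xi X(x)]=b(x)$.

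If $\xi'$ is an independent copy of $\xi$, then $X+\xi$ and $X\circ\psi+\xi'$ have the same law. Hence so do $e^{\gamma\xi-\gamma^2b}M$ and $e^{\gamma\xi'}M^\psi$. The Cameron--Martin theorem now gives
\[
\E\big[M^\psi(\omega)^{-s}\big]=\E\big[M(e^{-\gamma^2(s+1)b}\omega)^{-s}\big].
\]
Since $r^d\,\omega_{\psi(\bz)}\circ\psi=r^{-\frac\gamma2\sum_i\alpha_i}e^{\gamma^2(s+1)b}\omega_\bz$, we conclude that $G(\psi(\bz))=r^{-\sum_i\alpha_i(Q-\alpha_i/2)}G(\bz)$.
\end{proof}

\end{document}
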